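# Exact fermion production at the boundary of a de Sitter universe: a quantized resonance and the lifetime of the zero mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of particle production for a free Dirac field in a de Sitter universe with a spatial boundary, previously treated by numerical integration on a lattice. The Bogoliubov coefficients are obtained in closed form for every non-zero mass $m$. For a topological vacuum, the production probability exceeds the usual value $1/(e^{2\pi|m|/H}+1)$ at all frequencies and is exactly one at zero frequency. For a trivial vacuum, it lies below that value and vanishes at zero frequency. The same spectrum holds in any dimension. In $(1+1)$ dimensions, we also prove that the population of the boundary zero mode tends to $1/2$ for every mass, and we determine its relaxation rate exactly. For heavy fermions, this rate is $4|m|e^{-\pi|m|/H}$, with half the exponent of bulk production. Finally, we show that Wilson fermions converge to the $(1+1)$-dimensional results, with an explicit error bound for the zero mode.

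## I. Introduction

A changing geometry can create particles from the vacuum of a quantum field [1]. The effect is hard to observe in cosmology, but the same field theories describe the long-wavelength physics of many laboratory systems, where the geometry becomes a control parameter [2]. Such systems have edges. If the fermionic vacuum is topological, the edges bind zero-energy modes [3], and one may ask how these respond to an expansion.

This question was raised by Fulgado-Claudio, Sánchez Velázquez and Bermudez [4]. They treated the translationally-invariant Dirac field analytically and proposed a cold-atom simulator for it. For an open chain of Wilson fermions, they found that the expansion populates an initially empty zero mode. That result is numerical, and concerns one mass and an expansion by a factor of two. It leaves open the dependence on the mass and the duration, the continuum limit, and the effect of the boundary on the propagating particles.

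Later work has added interactions [5,6], and has solved the massive Majorana theory in de Sitter space while leaving line defects for future study [7]. Edge-mode dynamics has been explored for sudden quenches [8]. In braneworld models, it is known that fermion zero modes on de Sitter branes can fail to be normalizable [9], and that localized modes can acquire a width [10]. Dirac quasinormal modes are known for de Sitter space without a boundary [11]. To our knowledge, none of these works gives the boundary production spectrum or the zero-mode lifetime.

The goal of this work is to derive both exactly. A boundary at fixed comoving position breaks translations but preserves dilatations, which we use to separate variables. We select the vacuum by analytic continuation across the horizon, a method due to Unruh [12] and applied to Dirac fields in de Sitter space in Ref. [13]. To control the late-time dynamics, we treat quasinormal modes as eigenvectors in a Sobolev space, following the viewpoint of Ref. [14].

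Section II presents the continuum results, and Sec. III connects them to Wilson fermions. Section IV discusses the consequences for cold atoms, and Sec. V concludes. The detailed derivations are in the Appendices.

## II. Fermion production in an expanding universe with a boundary

### A. Dirac fermions on the half-line and a sum rule

In conformal time $\eta$, the rescaled spinor $(\chi_1,\chi_2)$ has the single-particle Hamiltonian $-m\mathsf a(\eta)\sigma^z+k\sigma^y$, where $\mathsf a$ is the scale factor [4]. We set $M=-m\mathsf a$ and introduce $\psi=(u,v)^{\rm t}$, with $u=(\chi_1-\chi_2)/\sqrt2$ and $v=i(\chi_1+\chi_2)/\sqrt2$. On $x>0$,

$$
\partial_\eta\psi=G\psi,\qquad G=\sigma^x\partial_x+MJ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad v(\eta,0)=0. \tag{1}
$$

This bag boundary condition is the one selected by an open Wilson chain (Sec. III). The Hamiltonian $\mathsf h=iG$ has bands $|E|\ge|M|$. In the topological phase $M>0$, it also has the zero mode

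$$
\varphi_M(x)=\sqrt{2M}\,e^{-Mx}(1,0)^{\rm t}. \tag{2}
$$

The right- and left-movers $R=(u-v)/\sqrt2$ and $L=(u+v)/\sqrt2$ obey

$$
(\partial_\eta+\partial_x)R=-ML,\qquad(\partial_\eta-\partial_x)L=MR,\qquad R(\eta,0)=L(\eta,0). \tag{3}
$$

We also use $p=(R-iL)/\sqrt2$ and $q=(R+iL)/\sqrt2$, whose rest energies are $+M$ and $-M$. The corresponding unit spinors are denoted $e_L,e_p,e_q$.

Let $U$ be the evolution from $\eta_{\rm in}$ to $\eta_{\rm out}$, with $M>0$ at both times, and let $A=\langle\varphi_{\rm out},U\varphi_{\rm in}\rangle$. Suppose that the zero mode starts with occupation $n_{\rm in}$, and the bands with occupations satisfying $f(E)+f(-E)=1$. The Dirac sea is one such state.

Since $G$ is real, so is $\xi=U^\dagger\varphi_{\rm out}$. Complex conjugation reverses the sign of $\mathsf h$, so the energy distribution of $\xi$ is symmetric. It has weight $A^2$ in the zero mode, and the remaining weight is half occupied. Hence the final zero-mode population is

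$$
n_0=\tfrac12+\left(n_{\rm in}-\tfrac12\right)A^2 \tag{4}
$$

for any scale factor. Unless stated otherwise, we start from the Dirac sea with $n_{\rm in}=0$, so that $n_0\le1/2$.

### B. Bogoliubov coefficients for a de Sitter expansion

We now take $\mathsf a=-1/H\eta$ between $\eta_{\rm in}$ and $\eta_{\rm out}$, and constant outside this interval. We write

$$
\tau=-\eta,\qquad \mu=-\frac mH,\qquad M=\frac\mu\tau,\qquad N=\ln\frac{\tau_{\rm in}}{\tau_{\rm out}} .
$$

Thus $\mu>0$ is topological, $\mu<0$ is trivial, and $N$ counts the e-folds. Without a boundary, an infinitely long expansion gives each particle mode the occupation [4]

$$
n_{\rm b}=\frac1{e^{2\pi|\mu|}+1}. \tag{5}
$$

At late times the mass dominates. A particle wavefunction is then $F(x)e_p$ for $\mu>0$, or $F(x)e_q$ for $\mu<0$. We expand it in the orthonormal dilatation basis,

$$
F=\int\!d\omega\,\tilde F(\omega)F_\omega,\qquad F_\omega(x)=\frac{x^{-1/2+i(\omega-|\mu|)}}{\sqrt{2\pi}} .
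$$

Here $\omega H$ is the frequency with respect to cosmological time at the boundary. Let us also define

$$
g(w)=\frac{\Gamma\!\left(\frac{w+1}2\right)}{\Gamma\!\left(\frac w2\right)},\qquad g_\pm=g\!\left(\tfrac12+i(\mu\pm\omega)\right),\qquad r_\omega=\left|\frac{g_+-g_-}{g_++g_-}\right|. \tag{6}
$$

Our first result is derived in Appendices B and C. As $\eta_{\rm in}\to-\infty$ and $\eta_{\rm out}\to0^-$, the occupation of any normalized mode $F$ tends to $\int d\omega\,|\tilde F|^2|\beta_\omega|^2$, where

$$
\boxed{\;|\beta_\omega|^2=\begin{cases}\dfrac1{1+e^{2\pi|\mu|}\,r_\omega^{2}}&\text{(topological)},\\[3mm]\dfrac1{1+e^{2\pi|\mu|}\,r_\omega^{-2}}&\text{(trivial)}.\end{cases}\;} \tag{7}
$$

Appendix A shows that $0\le r_\omega<1$, and that $r_\omega\to1$ exponentially for large $|\omega|$, where Eq. (5) is recovered. A topological boundary therefore enhances production at every frequency, and a trivial one suppresses it. Since $r_0=0$,

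$$
|\beta_0|^2=1\quad\text{(topological)},\qquad|\beta_0|^2=0\quad\text{(trivial)}, \tag{8}
$$

however heavy the fermion is.

This quantization reflects particle-hole symmetry. At $\omega=0$, the positive- and negative-frequency solutions are complex conjugates, and their orthogonality allows only zero or complete conversion. The same mechanism underlies perfect Andreev reflection from a Majorana mode [15].

The comoving particle density in excess of the bulk value is

$$
\int\!d\omega\,\big(|\beta_\omega|^2-n_{\rm b}\big)|F_\omega(x)|^2=\frac\nu x,\qquad \nu=\int\!\frac{d\omega}{2\pi}\big(|\beta_\omega|^2-n_{\rm b}\big).
$$

A shift by one e-fold in time is a dilatation by one e-fold in $x$, so $H\nu$ is the production rate due to the boundary. For $|\mu|\to\infty$,

$$
H\nu=|m|\,e^{-\pi|m|/H}\,[1+o(1)]\quad\text{(topological)}, \tag{9}
$$

whereas $H\nu=O(|m|e^{-2\pi|m|/H})$ in the trivial phase (Appendix A). The topological boundary halves the exponent that suppresses heavy fermions.

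### C. Topological fermion production in the zero mode

For $\mu>0$, the equation

$$
\sum_{j=0}^\infty(-1)^j\arctan\frac{\mu}{j+\frac12-\gamma}=\frac\pi4 \tag{10}
$$

has exactly one solution $\gamma\in(0,\frac12)$. Our second result is proved in Appendix D. For every $\mu>0$ and every $\lambda\in(\frac12,1)$, one has $A=Ze^{-\gamma N}+O(e^{-\lambda N})$, where $Z>0$ is given by Eq. (D5). By Eq. (4),

$$
\boxed{\;n_0(N)=\frac12-\frac{Z^2}2\,e^{-2\gamma N}+O\!\left(e^{-(\gamma+\lambda)N}\right).\;} \tag{11}
$$

The zero mode thus forgets its initial occupation at the rate $2\gamma H$, although the gap never closes and the protecting symmetry is exact. The limiting values are

$$
\gamma=\tfrac12-\mu+O(\mu^2)\quad(\mu\to0),\qquad\gamma=2\mu e^{-\pi\mu}\left[1+O(\mu^{-2})\right]\quad(\mu\to\infty). \tag{12}
$$

For heavy fermions, the exponential law holds uniformly in time:

$$
\lim_{\mu\to\infty}\ \sup_{N\ge0}\left|n_0(N)-\tfrac12\left(1-e^{-2\gamma N}\right)\right|=0. \tag{13}
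$$

In the same limit, Eq. (7) becomes $\gamma^2/(\omega^2+\gamma^2)$ at fixed $\omega/\gamma$. The zero mode acts as a resonant level through which fermions pass from the Dirac sea to the upper band.

The rate does not depend on how the expansion is switched on and off. Adding Lipschitz ramps of finite duration, with shapes fixed in units of $\tau_{\rm in}$ and $\tau_{\rm out}$, changes only the constant $Z$ and the remainder.

### D. Higher dimensions

Consider a planar bag boundary in $(d+1)$-dimensional de Sitter space, with the Bunch-Davies vacuum defined as usual by analyticity in $\eta$. For momentum $k\neq0$ along the boundary, the functions $F_\omega$ are replaced by Bessel profiles,

$$
x^{-i|\mu|}\left[K_{\frac12-i\omega}(|k|x)\mp K_{\frac12+i\omega}(|k|x)\right],\qquad\omega>0,
$$

with the sign fixed by the spin sector and the phase. Appendix E shows that their occupation is again Eq. (7), independently of $k$ and $d$. The resonance at $\omega\to0$ is therefore also present for chiral edge modes in $(2+1)$ dimensions and for surface Dirac cones in $(3+1)$ dimensions.

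## III. Lattice regularization and the continuum limit

Consider the Wilson Hamiltonian of Ref. [4], with spacing $a$ and Wilson parameter one, on a semi-infinite chain $n\ge0$. In our variables, its equations of motion are

$$
\partial_\eta u_n=\frac{v_n-v_{n-1}}a-Mv_n,\qquad\partial_\eta v_n=\frac{u_{n+1}-u_n}a+Mu_n,\qquad v_{-1}=0. \tag{14}
$$

For $0<aM<2$, there is a zero mode $\varphi^a_n\propto(1-aM)^n(1,0)^{\rm t}$. The generator is real and antisymmetric, so Eq. (4) is exact on the lattice as well.

Our third result is proved in Appendix F. For a de Sitter stage of any duration with $0<aM_{\rm out}\le1$, the lattice and continuum quantities satisfy

$$
|n_0^a-n_0|\le|A^a-A|\le(5+4\mu)\,aM_{\rm out}. \tag{15}
$$

The occupation of any other fixed mode also converges as $a\to0$, in both phases. Boundary production therefore survives the continuum limit, where it obeys Eqs. (7) and (11).

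## IV. Consequences for analogue gravity in ultra-cold Fermi gases

In the Raman-lattice scheme of Ref. [4], the mass is set by the detuning $\delta$ and the tunneling $t_1$ through $M=\delta/2+2t_1$. The de Sitter stage corresponds to the laboratory ramp $\delta(t)=2\mu/(\tau_{\rm in}-t)-4t_1$.

Equation (4) relaxes the requirements for measuring $\gamma$. Thermal bands at zero chemical potential satisfy $f(E)+f(-E)=1$, so $n_0$ is independent of the bulk temperature. Moreover, $A^2$ is the survival probability of a single atom placed in the edge mode, which can be measured without preparing a Dirac sea.

The accessible range can be estimated roughly. A chain of $N_{\rm s}$ sites should contain the initial horizon and localization lengths, which requires $e^N\lesssim N_{\rm s}aM_{\rm out}/(1+\mu)$. A few hundred sites then allow about four e-folds.

The example of Ref. [4] has $\mu=2.5$ and $N=\ln2$. Equation (12) gives $\gamma\approx2\times10^{-3}$ for this mass, so that example probes only the initial transient. For $\mu=1/2$, Eq. (10) gives $\gamma\approx0.2$, which is large enough to show relaxation within four e-folds. The bound (15) is too conservative to certify such coarse lattices, so an experiment should extrapolate in $aM_{\rm out}$.

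## V. Conclusions and outlook

We have obtained the exact spectrum of Dirac fermions created in a de Sitter universe with a boundary. Its zero-frequency value is quantized and distinguishes the topological vacuum from the trivial one. The zero mode relaxes to half occupation at the rate fixed by Eq. (10), and it provides a production channel with half the bulk exponent.

These results concern free fields. It remains open whether the quantization (8) survives four-Fermi interactions, and how the exponentially small rate in Eq. (12) is corrected at finite lattice spacing.

## Appendix A: Properties of the function $g$

Euler's limit formula for the gamma function gives

$$
g(w)=\lim_{n\to\infty}\sqrt n\prod_{j=0}^n\frac{w+2j}{w+2j+1}. \tag{A1}
$$

For fixed $\mathrm{Re}\,w>-\frac12$, the modulus of each factor increases strictly with $|\mathrm{Im}\,w|$, and hence so does $|g(w)|$. For $\mathrm{Re}\,w\geq0$ and large $|w|$, Stirling's series gives

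$$
(\ln g)'(w)=\frac1{2w}+\frac1{4w^2}+O(w^{-3}). \tag{A2}
$$

*The spectrum.* For real $s$, the reflection formula yields

$$
\frac{g(\frac12+is)}{g(\frac12-is)}=\frac{\sin(\frac\pi4+\frac{i\pi s}2)}{\sin(\frac\pi4-\frac{i\pi s}2)},\qquad\text{so}\qquad\arg g(\tfrac12+is)=\arctan\tanh\frac{\pi s}2 . \tag{A3}
$$

Write $r_\omega^2=(1-\kappa)/(1+\kappa)$, with $\kappa=2\mathrm{Re}(g_+g_-^*)/(|g_+|^2+|g_-|^2)$. By Eq. (A3),

$$
0<\kappa\le\cos\arg\frac{g_+}{g_-}=\frac{\cosh\pi\mu}{\sqrt{\cosh\pi(\mu+\omega)\cosh\pi(\mu-\omega)}}\le2e^{\pi(|\mu|-|\omega|)}. \tag{A4}
$$

This proves the properties of $r_\omega$ stated in Sec. II B, and shows that $\int\kappa\,d\omega\le2|\mu|+4/\pi$. In the trivial phase, $0\le n_{\rm b}-|\beta_\omega|^2\le2\kappa n_{\rm b}$, which gives the stated bound on $\nu$.

Now let $\mu\to+\infty$. For $|\omega|\le\mu/2$, Eq. (A2) gives

$$
\Lambda\equiv\ln(g_+/g_-)=\operatorname{artanh}(\omega/\mu)\,[1+O(1/\mu)],\qquad r_\omega=|\tanh(\Lambda/2)| .
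$$

In particular, $r_\omega\ge c|\omega|/\mu$ for some $c>0$. Setting $\omega=2\mu e^{-\pi\mu}s$, we find $|\beta_\omega|^2\to1/(1+s^2)$ with an integrable majorant. This range contributes $\mu e^{-\pi\mu}[1+o(1)]$ to $\nu$.

For $|\omega|>\mu/2$, $\kappa$ stays bounded away from one. Beyond $2\mu$, this follows from Eq. (A4). Below $2\mu$, the ratio of the larger to the smaller of $|g_\pm|$ is at least $|g(\frac12+\frac{3i\mu}2)/g(\frac12+i\mu)|\to\sqrt{3/2}$. Since $|\beta_\omega|^2-n_{\rm b}\le2\kappa e^{-2\pi\mu}/(1-\kappa)$, this range contributes $O(\mu e^{-2\pi\mu})$. This proves Eq. (9).

*The resonance condition.* For $\mu>0$, we shall need all solutions of

$$
g(h+i\mu)=i\,g(h-i\mu),\qquad\mathrm{Re}\,h>-\tfrac12. \tag{A5}
$$

Equality of the moduli forces $|\mathrm{Im}\,h+\mu|=|\mathrm{Im}\,h-\mu|$, so $h$ is real. By Eq. (A1), the condition becomes $\theta(h)=\pi/4$, where

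$$
\theta(h)=\arg g(h+i\mu)=\sum_{j\ge0}(-1)^j\arg(h+j+i\mu)\in(0,\pi).
$$

The derivative $\theta'=-\mu\sum_j(-1)^j/[(h+j)^2+\mu^2]$ is negative, because the terms decrease in modulus. Equation (A3) gives $\theta(\frac12)=\frac\pi4-\arctan e^{-\pi\mu}<\frac\pi4$. The identity $\theta(h)+\theta(h+1)=\arg(h+i\mu)$ then gives $\theta(0)=\frac\pi2-\theta(1)>\frac\pi4$.

There is therefore exactly one solution, $h_0=\frac12-\gamma\in(0,\frac12)$, and it satisfies Eq. (10). At this root,

$$
\arg(h_0+i\mu)=\tfrac\pi4+\theta(h_0+1),\qquad0<\theta(h_0+1)<\mu .
$$

Hence $h_0<\mu$ for all $\mu$, and $h_0=\mu+O(\mu^2)$ for small $\mu$. For large $\mu$, Eq. (A2) gives $-\theta'=[1+O(\mu^{-2})]/2\mu$ uniformly on $[0,\frac12]$. Integrating from $h_0$ to $\frac12$ completes the proof of Eq. (12).

## Appendix B: Analytical solution with a boundary

Solutions of Eq. (3) of the form $\tau^{-h}\Psi(y)$, with $y=x/\tau$, satisfy

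$$
(1+y)R'+hR=-\mu L,\qquad(y-1)L'+hL=\mu R. \tag{B1}
$$

With $\Delta_\pm=h\pm i\mu$, these equations read $(y\partial_y+\Delta_+)p=-q'$ and $(y\partial_y+\Delta_-)q=-p'$. The boundary condition is $q(0)=ip(0)$. Setting $p(0)=1$ and solving by power series,

$$
\begin{aligned}
p&={}_2F_1\!\left(\tfrac{\Delta_+}2,\tfrac{\Delta_-+1}2;\tfrac12;y^2\right)-i\Delta_-y\;{}_2F_1\!\left(\tfrac{\Delta_++1}2,\tfrac{\Delta_-}2+1;\tfrac32;y^2\right),\\
q&=i\,{}_2F_1\!\left(\tfrac{\Delta_-}2,\tfrac{\Delta_++1}2;\tfrac12;y^2\right)-\Delta_+y\;{}_2F_1\!\left(\tfrac{\Delta_-+1}2,\tfrac{\Delta_+}2+1;\tfrac32;y^2\right).
\end{aligned} \tag{B2}
$$

*The horizon.* At $y=1$, Eq. (B1) has one analytic solution and one that behaves as $(1-y)^{-h}[e_L+O(1-y)]$. The singular part of ${}_2F_1(b,b';c;z)$ at $z=1$ starts with [16]

$$
\frac{\Gamma(c)\Gamma(b+b'-c)}{\Gamma(b)\Gamma(b')}(1-z)^{c-b-b'} .
$$

The singular part of $p$ therefore starts with

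$$
\sqrt\pi\,\frac{g(\Delta_+)-ig(\Delta_-)}{\Gamma\!\left(\frac{\Delta_++1}2\right)\Gamma\!\left(\frac{\Delta_-+1}2\right)}\;\Gamma(h)(1-y^2)^{-h}. \tag{B3}
$$

At $h=0$, the factor $\Gamma(h)(1-y^2)^{-h}$ is replaced by $-\ln(1-y^2)$. For $\mathrm{Re}\,h>-\frac12$, the solution (B2) is thus regular at the horizon precisely when Eq. (A5) holds.

*Late times.* Take $h=\frac12-i\omega$ with $\omega$ real, and define $\Psi^\pm_\omega(y)=\Psi(y\mp i0)$. Infinity is a regular singular point, so

$$
\Psi^\pm_\omega=p^\pm y^{-\Delta_+}e_p+q^\pm y^{-\Delta_-}e_q+O(y^{-3/2}). \tag{B4}
$$

The coefficients can be read off along $y=\mp it$, $t\to\infty$. In ${}_2F_1(b,b';c;-t^2)$, the term $t^{-2b}$ has the coefficient $\Gamma(c)\Gamma(b'-b)/[\Gamma(b')\Gamma(c-b)]$ [16]. Using $1-\Delta_\pm=\Delta_\pm^*$, $g(\Delta_+)=g_-$ and $g(\Delta_-)=g_+^*$, we obtain

$$
p^\pm=C\,e^{\mp i\pi\Delta_+/2}(g_-\mp g_+)^*,\qquad q^\pm=iC^*e^{\mp i\pi\Delta_-/2}(g_+\pm g_-), \tag{B5}
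$$

where

$$
C=\frac{\sqrt\pi\,\Gamma(\frac12-i\mu)}{\Gamma\!\left(\frac{\Delta_-+1}2\right)\Gamma\!\left(1-\frac{\Delta_+}2\right)} .
$$

The two vectors $(p^\pm,q^\pm)$ are smooth in $\omega$, and they do not vanish because $\mathrm{Re}\,g_\pm>0$. Direct substitution gives

$$
(p^+)^*p^-+(q^+)^*q^-=0,\qquad|q^-/p^-|^2=e^{2\pi\mu}r_\omega^2. \tag{B6}
$$

## Appendix C: Occupation numbers after an infinitely long expansion

Consider the wave packets

$$
\psi^\pm=\int\!d\omega\,f^\pm(\omega)\,\tau^{-h}\Psi^\pm_\omega(x/\tau),
$$

with $f^\pm$ smooth and compactly supported. As boundary values of analytic solutions, they solve Eq. (3) weakly across the horizon.

The local expansions of Appendix B imply

$$
\Psi_\omega^\pm=c(\omega)(1-y\pm i0)^{-h}e_L+(1+y)^{-h}B^\pm(\omega,y).
$$

Here $B^\pm$ and $\partial_\omega B^\pm$ are bounded on $y\ge0$, locally uniformly in $\omega$. One integration by parts in $\omega$ gives

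$$
\psi^\pm=\Phi^\pm(x+\eta)\,e_L+O\!\left(\frac1{\sqrt{x+\tau}\,(1+|\ln(x+\tau)|)}\right), \tag{C1}
$$

where $\Phi^\pm\in L^2(\mathbb R)$ by the Mellin-Plancherel theorem. The packets are therefore square integrable and evolve unitarily.

*Early times.* As $\tau\to\infty$, the error in Eq. (C1) vanishes in $L^2$. Since $(-V\pm i0)^{-h}\propto\int_0^\infty dk\,k^{h-1}e^{\mp ikV}$, the free wave $\Phi^+$ contains only positive energies, and $\Phi^-$ only negative ones.

For fixed $t$, the mass term changes $\langle\psi^\pm,e^{-it\mathsf h(\eta)}\psi^\pm\rangle$ by at most $|Mt|\,\|\psi^\pm\|^2\to0$. Meanwhile, the packet recedes from the boundary. This characteristic function thus tends to that of the free massless wave, and the energy distributions converge by Lévy's continuity theorem. The limit has no atom at zero. Hence $\psi^-$ is fully occupied and $\psi^+$ is empty as $\eta_{\rm in}\to-\infty$, for any $n_{\rm in}$.

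*Late times.* As $\tau\to0$,

$$
\psi^\pm-\int\!d\omega\,f^\pm\left[p^\pm\tau^{i\mu}x^{-\Delta_+}e_p+q^\pm\tau^{-i\mu}x^{-\Delta_-}e_q\right]\to0\quad\text{in }L^2. \tag{C2}
$$

On $x<2\tau$, both terms have vanishing norm, the first by Eq. (C1). On $y>2$, the packet formed from the remainder in Eq. (B4) tends to zero pointwise by the Riemann-Lebesgue lemma. It is dominated by a multiple of $y^{-3/2}$, so it also vanishes in norm.

For $\mu>0$ and smooth, compactly supported $\tilde F$, choose

$$
f^\pm=\frac{\tilde F\,(p^\pm)^*}{\sqrt{2\pi}\,(|p^\pm|^2+|q^\pm|^2)} .
$$

By the orthogonality in Eq. (B6), $\psi^++\psi^-$ approaches $\tau^{i\mu}Fe_p$. The limiting occupation of this mode is the conserved quantity $\|\psi^-\|^2$, which Eq. (C2) evaluates as

$$
\|\psi^-\|^2=\int\!d\omega\,|\tilde F|^2\frac{|p^-|^2}{|p^-|^2+|q^-|^2}.
$$

For $\mu<0$, the roles of $p$ and $q$ are exchanged. Equation (B6) now gives Eq. (7), and the result extends to all $F\in L^2$ by density.

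## Appendix D: Relaxation of the zero mode

Write $\psi=\tau^{-1/2}\Psi(N,y)$, where $N=\ln(\tau_{\rm in}/\tau)$ now runs with time. The instantaneous zero mode becomes a fixed vector $\varphi$, with $R=L=\sqrt\mu\,e^{-\mu y}$. Thus $A=\langle\varphi,\Psi(N)\rangle$ with $\Psi(0)=\varphi$.

*Discreteness of the slow spectrum.* The Dirac current is bounded by the density, so the norm on an interval is bounded by the earlier norm on its causal past:

$$
\|\Psi(N)\|_{[0,1+w]}\le\|\Psi(N-s)\|_{[0,1+we^{-s}]},\qquad w,s\ge0. \tag{D1}
$$

In particular, the evolution defines a contraction semigroup $T_N$ on $L^2[0,2]$.

Let $\mathcal B$ be the space of $H^1[0,2]$ spinors that obey the boundary condition. We give it the equivalent norm $\|\Psi\|_{\mathcal B}=\|K\Psi\|+\|\Psi\|$, where $K=\sigma^x\partial_y+\mu J$ represents $\tau\partial_\eta$.

The derivative $\partial_\eta\psi$ satisfies Eq. (1) with the source $M'J\psi$. By Duhamel's formula and causality, its norm on $[0,2\tau]$ increases by at most $(M-M_{\rm in})\|\Psi(0)\|$. Multiplying by $\tau$ gives

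$$
\|T_N\Psi\|_{\mathcal B}\le e^{-N}\|\Psi\|_{\mathcal B}+(1+\mu)\|\Psi\|. \tag{D2}
$$

We use Hennion's theorem [17]. Let $T$ be bounded on a Banach space $\mathcal B$ whose unit ball is totally bounded in a second norm $\|\cdot\|$. If $\|T^j\Psi\|_{\mathcal B}\le\rho^j\|\Psi\|_{\mathcal B}+C_j\|\Psi\|$ for all $j$, then the essential spectral radius of $T$ is at most $\rho$.

Since $H^1[0,2]$ embeds compactly in $L^2[0,2]$, the theorem applies to $T_1$ with $\rho=e^{-1}$. For $\frac12<\lambda<1$, the spectrum of modulus at least $e^{-\lambda}$ therefore has a finite-dimensional spectral subspace. On its invariant complement, $T_N=O(e^{-\lambda N})$.

On this subspace, $T_N$ is a matrix exponential. An eigenvector with eigenvalue $e^{(h-1/2)N}$ solves Eq. (B1) with $\mathrm{Re}\,h>-\frac12$. The singular solution is not in $H^1$ in this range, so the eigenvector must be the regular solution on both sides of $y=1$, with the same coefficient by continuity.

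By Eqs. (B3) and (A5), the only possibility is $h=h_0=\frac12-\gamma$. We fix this value for the rest of this Appendix. The eigenvector $\Psi_\gamma$ has the components

$$
L_\gamma={}_2F_1\!\left(\Delta_+,\Delta_-;h+1;\tfrac{1-y}2\right),\qquad R_\gamma=\frac h\mu\,{}_2F_1\!\left(\Delta_+,\Delta_-;h;\tfrac{1-y}2\right). \tag{D3}
$$

Both series have positive coefficients, because $\Delta_-=\Delta_+^*$ and $h>0$. Both functions are thus positive and decreasing on $[0,1]$.

*The amplitude.* Define $\tilde R=(1-y)^h(1+y)^{h-1}L_\gamma$ and $\tilde L=(1-y)^{h-1}(1+y)^hR_\gamma$. These solve Eq. (B1) with $h$ replaced by $1-h$, and obey the boundary condition. The functional

$$
\ell(\Psi)=\int_0^1dy\,(\tilde RR+\tilde LL) \tag{D4}
$$

is continuous on $\mathcal B$. Integration by parts gives $\ell(T_N\Psi)=e^{-\gamma N}\ell(\Psi)$, since the boundary term $(1+y)\tilde RR+(y-1)\tilde LL$ vanishes at both ends.

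Positivity gives $\ell(\Psi_\gamma)>0$, which excludes a Jordan block. Consequently,

$$
\Psi(N)=\frac{\ell(\varphi)}{\ell(\Psi_\gamma)}\,e^{-\gamma N}\Psi_\gamma+E(N),\qquad\|E(N)\|_{[0,2]}=O(e^{-\lambda N}).
$$

We extend this estimate to the half-line. For integers $0\le j\le N$, Eq. (D1) gives $\|E(N)\|_{[0,1+e^j]}\le C'e^{-\lambda(N-j)}$. The same bound holds for $j>N$, because $\|\Psi(N)\|=1$ and Eq. (D1) implies $\|\Psi_\gamma\|_{[0,1+e^j]}=O(e^{\gamma j})$. Summing over $j$ against the exponential tail of $\varphi$ yields $\langle\varphi,E(N)\rangle=O(e^{-\lambda N})$. Hence $A=Ze^{-\gamma N}+O(e^{-\lambda N})$, with

$$
Z=\frac{\ell(\varphi)}{\ell(\Psi_\gamma)}\,\sqrt\mu\int_0^\infty dy\,e^{-\mu y}(R_\gamma+L_\gamma). \tag{D5}
$$

The argument only needs an initial vector in the domain of $\mathsf h$ and a final vector with an exponential tail. Lipschitz ramps of finite duration preserve both properties, which proves the statement about switching.

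*Positivity of $Z$.* Since $\ell(\varphi)>0$, it remains to bound the integral in Eq. (D5). With $\Omega^2=h^2+\mu^2<2\mu^2$, Eq. (B1) gives

$$
(y^2-1)L_\gamma''+[1+(1+2h)y]L_\gamma'+\Omega^2L_\gamma=0,\qquad L_\gamma(1)=1 .
$$

The function $\Omega^2L_\gamma^2+(y^2-1)L_\gamma'^2$ has derivative $-2(1+2hy)L_\gamma'^2\le0$. Thus $|L_\gamma|\le1$ for $y\ge1$.

Wherever $|L_\gamma'|>\Omega^2/2$, the equation then forces $L_\gamma'L_\gamma''<0$. Since $|L_\gamma'(1)|=\Omega^2/(2+2h)$, it follows that $|L_\gamma'|\le\Omega^2/2<\mu^2$ for all $y\ge1$.

Put $\varrho=h/\mu$. The second equation in (B1) gives

$$
R_\gamma+L_\gamma\ge(1+\varrho)[1-\mu^2(y-1)]-\mu(y-1)\qquad(y\ge1),
$$

while $R_\gamma+L_\gamma\ge1+\varrho$ on $[0,1]$. Therefore

$$
\mu e^\mu\int_0^\infty dy\,e^{-\mu y}(R_\gamma+L_\gamma)\ge(1+\varrho)(e^\mu-\mu)-1>0 .
$$

*Heavy fermions.* Rescale $\Psi_\gamma$ so that $R_\gamma(0)=L_\gamma(0)=\sqrt\mu$. In the variable $s=\mu y$, Eq. (B1) tends to $\partial_sR=-L$, $\partial_sL=-R$ as $\mu\to\infty$. Both components of $\Psi_\gamma/\sqrt\mu$ thus tend to $e^{-s}$ locally uniformly.

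Integrating Eq. (B1) over $[0,1]$ and using monotonicity gives $\int_0^1(R_\gamma+L_\gamma)\,dy\le3/\sqrt\mu$. Hence

$$
\int_{S/\mu}^1|\Psi_\gamma|^2dy\le\frac3{\sqrt\mu}\,(R_\gamma+L_\gamma)\Big|_{y=S/\mu}\longrightarrow6e^{-S}.
$$

As $S$ is arbitrary, $\epsilon_\mu=\|\Psi_\gamma-\varphi\|_{[0,1]}\to0$. Applying Eq. (D1) with $w=0$ to $\Psi(N)-e^{-\gamma N}\Psi_\gamma$ gives $|A-e^{-\gamma N}|\le2\epsilon_\mu+2e^{-\mu}$ for all $N$. This proves Eq. (13).

## Appendix E: Momentum along the boundary

In $d$ spatial dimensions, $\mathsf h=-i\alpha_1\partial_x+\beta M+\boldsymbol\alpha_\perp\!\cdot\mathbf k$. The bag condition is $\Sigma\psi=\psi$ at $x=0$, with $\Sigma=i\alpha_1\beta$.

The matrix $\Sigma\,\boldsymbol\alpha_\perp\!\cdot\mathbf k$ commutes with $\alpha_1$ and $\beta$, and has eigenvalues $k=\pm|\mathbf k|$. The problem therefore splits into copies of

$$
D\psi=-ik\sigma^z\psi,\qquad D=\partial_\eta-G,
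$$

where $\sigma^z$ exchanges $R$ and $L$.

Let $\psi_0=\tau^{-h}\Psi^\pm_\omega$ have components $(R,L)$, and define $\psi_1=\big((\tau-x)L,(\tau+x)R\big)$. Both obey the boundary condition. Equation (3) and homogeneity give $D\psi_1=2(h-1)\sigma^z\psi_0$. For functions $f_0,f_1$ of $X=\sqrt{x^2-\eta^2}$, it follows that

$$
D(f_0\psi_0+f_1\psi_1)=\frac{f_0'}X\,\sigma^z\psi_1+\left[2(h-1)f_1-Xf_1'\right]\sigma^z\psi_0 .
$$

The recurrence $(z^hK_h)'=-z^hK_{1-h}$ then shows that

$$
\psi=X^hK_h(|k|X)\,\psi_0-i\,\mathrm{sgn}(k)\,X^{h-1}K_{1-h}(|k|X)\,\psi_1 \tag{E1}
$$

is an exact solution.

With $\mathrm{Re}\,X>0$, this solution is analytic and exponentially decaying in $\mathrm{Im}\,\eta<0$ when built from $\Psi^+_\omega$, and in $\mathrm{Im}\,\eta>0$ when built from $\Psi_\omega^-$. These are the positive- and negative-frequency Bunch-Davies modes. As $\tau\to0$,

$$
\psi\simeq p^\pm(\tau/x)^{i\mu}\left[K_h-\mathrm{sgn}(k)K_{1-h}\right]e_p+q^\pm(\tau/x)^{-i\mu}\left[K_h+\mathrm{sgn}(k)K_{1-h}\right]e_q ,
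$$

with the Bessel functions evaluated at $|k|x$.

In the variable $\rho=\ln|k|x$, the functions $\sqrt x\,(K_h\pm K_{1-h})$ are eigenfunctions of $(-\partial_\rho\pm e^\rho)(\partial_\rho\pm e^\rho)$ with eigenvalue $\omega^2$. These Morse operators are non-negative and have no bound states, so each family is complete for $\omega>0$.

The two families have the same delta normalization, since at $\rho\to-\infty$ they are the real and imaginary parts of one plane wave. The Bogoliubov transformation at fixed $(\omega,k)$ is thus determined by the same vectors $(p^\pm,q^\pm)$, and Eq. (B6) again gives Eq. (7).

## Appendix F: Error bound for Wilson fermions

Let $\psi$ be the continuum solution that starts from $\varphi_{\rm in}$. Initially, $\partial_\eta\psi=0$ and $\partial_\eta^2\psi=M'J\varphi_{\rm in}$. These two derivatives satisfy Eq. (1) with the sources $M'J\psi$ and $2M'J\partial_\eta\psi+M''J\psi$, respectively. Since $M',M''>0$, Duhamel's formula gives

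$$
\|\partial_\eta\psi\|\le M,\qquad\|\partial_\eta^2\psi\|\le M^2+M' .
$$

Using Eq. (1) and $G^2=\partial_x^2-M^2$, we obtain

$$
\|\partial_x\psi\|\le2M,\qquad\|\partial_x^2\psi\|\le2(M^2+M'). \tag{F1}
$$

We identify lattice vectors isometrically with step functions, and denote by $\Pi$ the orthogonal projection onto them. Define the sampled vector $(\mathcal S\psi)_n=\sqrt a\,\big(u(na),v(na+a)\big)$. By the Cauchy-Schwarz inequality on each cell, sampling at either endpoint differs from $\Pi\psi$ by at most $a\|\partial_x\psi\|/\sqrt3$.

If $G_a$ is the generator of Eq. (14), then

$$
(\partial_\eta-G_a)\mathcal S\psi=(\mathcal S-\Pi)\sigma^x\partial_x\psi+aM\,\Pi\sigma^x\partial_x\psi . \tag{F2}
$$

By Eq. (F1) and $M^2=\mu M'$, the time integral of the norm of this residual is at most

$$
\left[\tfrac2{\sqrt3}+\left(2+\tfrac2{\sqrt3}\right)\mu\right]aM_{\rm out}.
$$

For $\epsilon=aM\le1$, a geometric sum gives the overlap of the normalized zero modes,

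$$
\langle\varphi^a,\varphi_M\rangle=\sqrt{1-\tfrac\epsilon2}\;\frac{2(e^\epsilon-1)}{e^\epsilon-1+\epsilon}\ge\sqrt{1-\tfrac\epsilon2}\;\frac{1+\epsilon/2}{1+\epsilon/4}.
$$

Its square is at least $1-5\epsilon^2/16$, so $\|\varphi^a-\varphi_M\|\le aM$.

The initial mismatch $\|\varphi^a_{\rm in}-\mathcal S\varphi_{\rm in}\|$ is thus at most $(1+1/\sqrt3)aM_{\rm in}$. Replacing $\langle\varphi^a_{\rm out},\mathcal S\psi\rangle$ by $A$ costs at most $(1+2/\sqrt3)aM_{\rm out}$. The lattice evolution is unitary, so the three errors add:

$$
|A^a-A|\le\left[2+\tfrac5{\sqrt3}+\left(2+\tfrac2{\sqrt3}\right)\mu\right]aM_{\rm out}\le(5+4\mu)\,aM_{\rm out}.
$$

Together with Eq. (4), this proves Eq. (15).

Equation (F2) also applies to smooth data supported away from the boundary, for either sign of $M$ and for constant $M$. By density, both the expanding and the static lattice evolutions converge strongly. The initial energy distribution of any backward-evolved mode then converges by Lévy's theorem. For $aM\le1$, the lattice and continuum spectra both avoid $(-|M|,0)$. The weight at negative energies, which is the occupation of the mode, therefore converges as well.
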